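\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newenvironment{preuve}{\noindent\textbf{Proof. }}{\hfill$\square$\medskip\par}

\title{Wells of Toeplitz operators:\\ a proof without the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

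\begin{document}
\maketitle

\begin{abstract}
In 2016, Deleporte determined where the ground state of a Toeplitz operator concentrates, and expanded the first eigenvalues, for symbols with finitely many non-degenerate minima. The proof rests on the asymptotics of the Szeg\H{o} kernel and on the symbolic calculus. We give a short proof which uses neither. In a suitable holomorphic frame the model eigenfunctions are polynomials, an integration by parts computes the action of the operator on polynomials, and Montel's theorem shows that no eigenvalue is missed. The argument also removes a non-resonance condition from the original result.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

When a classical energy is minimal at several points, the quantum ground state need not be present at all of them. It selects those where the harmonic approximation has the least energy. For Schr\"odinger operators, this phenomenon and the expansion of the low eigenvalues go back to Helffer and Sj\"ostrand \cite{HS} and to Simon \cite{Simon}.

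On a compact K\"ahler phase space, such as that of a spin system, the corresponding results are Theorems A and B of Deleporte \cite{Del}; in complex dimension one, the eigenvalues had been described by Le Floch \cite{LF}. Kordyukov \cite{Kor} extended the eigenvalue asymptotics to symplectic manifolds. Deleporte later treated degenerate minima \cite{DelMini} and analytic symbols \cite{DelWKB}. These works all build on precise asymptotics of the Szeg\H{o} kernel. Our purpose is to show that the two theorems of \cite{Del} do not require them.

\subsection{K\"ahler quantization}

Let $M$ be a compact K\"ahler manifold of complex dimension $n$, with a prequantum line bundle $L$. We write $H_N$ for the space of holomorphic sections of $L^{\otimes N}$, and $S_N$ for the \emph{Szeg\H{o} projector}, that is, the orthogonal projector from $L^2(M,L^{\otimes N})$ onto $H_N$.

\begin{defn}
The \emph{Toeplitz operator} of $h\in C^\infty(M,\R)$ is the self-adjoint operator $T_N(h):u\mapsto S_N(hu)$ on $H_N$. Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_1(N)\le\lambda_2(N)\le\cdots$.
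\end{defn}

In \cite{Del}, sections are viewed as equivariant functions on the unit circle bundle of $L^*$. This identification preserves pointwise norms, and $L^2$ norms up to a constant factor, so it affects none of the statements below.

Near any $P\in M$, there are holomorphic coordinates $x$ centred at $P$, and a holomorphic frame $s$ of $L$, such that
\begin{equation}\label{eq:chart}
|s|^2=e^{-\phi},\qquad \phi(x)=|x|^2+O(|x|^3).
\end{equation}
Indeed, a linear change of coordinates normalizes $\partial\overline\partial\phi(0)$, and the other terms of degree at most $2$ disappear when $s$ is multiplied by the exponential of a suitable holomorphic polynomial. Condition \eqref{eq:chart} identifies $T_PM$ with $\C^n$ up to a unitary map. We multiply the volume form by a constant so that in all such charts it reads $v(x)\,\dd x$, with $v(0)=1$ and $\dd x$ the Lebesgue measure. This leaves $T_N(h)$ unchanged.

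The flat model is the \emph{Bargmann space} $\cB_0$ of entire functions in $L^2(\C^n,e^{-|z|^2}\dd z)$. For a positive definite real quadratic form $q$ on $\C^n$, let $T_1^{flat}(q)$ be the self-adjoint operator associated with the closed form $\int q|f|^2e^{-|z|^2}$, whose domain is the set of all $f\in\cB_0$ for which this integral is finite. It has compact resolvent, because $q\ge c|z|^2$ and $\int|z|^2|f|^2e^{-|z|^2}=\sum_k(n+k)\|f_k\|^2$, where $f_k$ is the homogeneous part of $f$ of degree $k$.

\subsection{Main results}

\begin{defn}
The symbol $h$ satisfies the \emph{wells condition} if $\min h=0$ and its Hessian is positive definite at each of its zeros. These zeros, called the \emph{wells}, form a finite set $Z$.
\end{defn}

\begin{defn}
A sequence of unit vectors $u_N\in H_N$ \emph{concentrates} on $Y\subset M$ if, for each $\delta\in[0,\frac12)$, the $L^2$ norm of $u_N$ on $\{\dist(\cdot,Y)>N^{-\delta}\}$ is $O(N^{-\infty})$.
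\end{defn}

From now on $h$ satisfies the wells condition. At a well $P$, write $h=q_P+O(|x|^3)$ in the coordinates \eqref{eq:chart}, with $q_P$ quadratic, and let $\mu(P)$ be the first eigenvalue of $T_1^{flat}(q_P)$. Let $b_1\le b_2\le\cdots$ be the eigenvalues of $\bigoplus_{P\in Z}T_1^{flat}(q_P)$, repeated according to multiplicity.

\begin{theorem}\label{thm:A}
Any sequence of unit eigenvectors of $T_N(h)$ for the eigenvalue $\lambda_1(N)$ concentrates on the set of wells where $\mu$ is smallest.

Suppose that this set is a single point $P_0$. Then there are real numbers $a_0=\mu(P_0),a_1,a_2,\ldots$ such that, for every $K$,
\[
\lambda_1(N)=N^{-1}\sum_{j=0}^Ka_jN^{-j}+O(N^{-K-2}).
\]
In addition, for some $C>0$ and all large $N$, the eigenvalue $\lambda_1(N)$ is simple and $[0,N^{-1}(\mu(P_0)+C)]$ contains no other eigenvalue.
\end{theorem}

\begin{theorem}\label{thm:B}
For every $k\ge1$ there are real numbers $c_{k,0}=b_k,c_{k,1},c_{k,2},\ldots$ such that, for every $K$,
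\begin{equation}\label{eq:main}
\lambda_k(N)=N^{-1}\sum_{j=0}^Kc_{k,j}N^{-j/2}+O(N^{-(K+3)/2}).
\end{equation}
In particular, let $0<C<C'$ and let $m$ be the number of indices $k$ with $b_k\le C'$. For large $N$, the eigenvalues in $[0,CN^{-1}]$, counted with multiplicity, are among $\lambda_1(N),\ldots,\lambda_m(N)$, and these satisfy $\lambda_k(N)=N^{-1}b_k+N^{-3/2}c_{k,1}+O(N^{-2})$.
\end{theorem}

These statements contain Theorems A and B of \cite{Del}. There, the full expansion \eqref{eq:main} of every eigenvalue is stated for a dense open set of non-resonant symbols. Here it holds for all symbols satisfying the wells condition.

\subsection{Methods -- polynomials instead of kernels}

The proof in \cite{Del}, like that in \cite{Kor}, has two substantial prerequisites. The off-diagonal expansion of the Szeg\H{o} kernel with uniform remainder \cite{DLM} serves to build approximate eigenvectors and to bound eigenvalues from below. The composition theorem for Toeplitz operators, to all orders, gives an a priori localization of eigenvectors.

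We replace the first use of the kernel by an integration by parts, and the second by Montel's theorem. The only a priori localization is Chebyshev's inequality; concentration comes at the end, as a consequence. Apart from elementary analysis and the min-max principle, we quote two classical facts: the $L^2$ estimate for $\overline\partial$ (Proposition \ref{prop:dbar}), and Rellich's theorem on Hermitian matrices (Proposition \ref{prop:rellich}), which Theorem \ref{thm:A} does not need. Holomorphy is essential to us, so we do not recover the symplectic case of \cite{Kor}.

Several ideas are borrowed. The general plan, which matches approximate eigenvectors with a count of eigenvalues, is that of \cite{HS,Simon,Del}. Our test sections are Tian's peak sections \cite{Tian}. The closest antecedent of Section \ref{sec:peak} is the work of Chan, Leung and Li \cite{CLL}, who show by means of formal Laplace integrals that Toeplitz operators act on peak sections as formal series. The integration by parts is the one behind Tuynman's formula \cite{Tuy} and the negligible amplitudes of \cite{BBS}; see \cite{Kar} for its formal counterpart. We find the right frame by minimizing the energy over Gaussians, a device known in many-body theory as Beliaev's theorem \cite{DNS}. This frame plays the role of the quadratic part of the WKB phase in \cite{DelWKB}. Finally, multiple eigenvalues are handled by Bloch's recursion \cite{Bloch} and by a reduction to analytic matrices, in the spirit of \cite{HP}.

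\subsection{Outline}

Section \ref{sec:model} diagonalizes the model operator in a basis of polynomials. Section \ref{sec:peak} carries polynomials to $M$ and computes the action of $T_N(h)$ on them. Section \ref{sec:eigen} proves both theorems at once.

\section{The model operator}\label{sec:model}

\subsection{Squeezed Bargmann spaces}

For a holomorphic quadratic form $A$ on $\C^n$, put $\Phi_A=|z|^2-2\re A$. Let $\cA$ be the set of those $A$ for which $\Phi_A$ is positive definite. The condition means that $2|A|<1$ on the unit sphere, so $\cA$ is a bounded open neighbourhood of $0$.

For $A\in\cA$, let $\cB_A$ be the space of entire functions in $L^2(e^{-\Phi_A}\dd z)$, and let $\Pi$ be the orthogonal projector onto it. The map $f\mapsto e^Af$ is unitary from $\cB_A$ to $\cB_0$. It identifies $T_1^{flat}(q)$ with the operator $Q$ on $\cB_A$ associated with the form $\int q|f|^2e^{-\Phi_A}$. Every $p\in\C[z]$ lies in the domain of $Q$, and $Qp=\Pi(qp)$. We set
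\[
\partial_j=\partial/\partial z_j,\qquad D_ja=\partial_ja+(\partial_jA)a.
\]

\begin{lem}\label{lem:flat}
For $p\in\C[z]$ and any multi-index $\alpha$, one has $\Pi(\overline z^\alpha p)=D^\alpha p$. Moreover $\C[z]$ is dense in $\cB_A$.
\end{lem}

\begin{preuve}
Let $a\in\C[z,\overline z]$ and $f\in\cB_A$. Since $\partial_j\overline f=0$,
\[
\int\overline f\,(D_ja-\overline z_ja)\,e^{-\Phi_A}=\int\partial_j\big(\overline f\,a\,e^{-\Phi_A}\big)=0,
\]
the function $\overline fae^{-\Phi_A}$ and its $\partial_j$-derivative being integrable by the Cauchy--Schwarz inequality. Thus $\Pi(\overline z_ja)=\Pi(D_ja)$. The formula follows by induction, as $D_j$ commutes with the $\overline z_k$. In particular $\Pi$ maps $\C[z,\overline z]$ onto $\C[z]$. Polynomials are dense in the $L^2$ space of a Gaussian measure, so $\C[z]$ is dense in the range of $\Pi$.
\end{preuve}

\subsection{Quadratic symbols}

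\begin{prop}\label{prop:model}
One can choose $A\in\cA$ so that the vector space $\C[z]$ has a basis of eigenvectors of $Q$ which is also a Hilbert basis of $\cB_A$. The first eigenvalue of $Q$ is simple.
\end{prop}

\begin{preuve}
Consider the function
\[
A\mapsto\frac{\int q\,e^{-\Phi_A}}{\int e^{-\Phi_A}}.
\]
It is at least $c/\kappa$, where $\kappa$ is the smallest eigenvalue of $\Phi_A$ and $c>0$ depends only on $q$. It therefore tends to $+\infty$ at the boundary of $\cA$, and attains its minimum $\mu$ at some $A\in\cA$, which we now fix.

By definition of $\mu$, the function $q-\mu$ is orthogonal to $1$ in $L^2(e^{-\Phi_A}\dd z)$. Differentiating in the directions $B$ and $iB$, we see that it is also orthogonal to every holomorphic quadratic form $B$. By Lemma \ref{lem:flat}, on $\C[z]$ the operator $Q$ is a linear combination of $1$, $z_jz_k$, $z_j\partial_k$ and $\partial_j\partial_k$. Hence $(Q-\mu)1=\Pi(q-\mu)$ is the sum of a constant and a holomorphic quadratic form. Being orthogonal to both, it vanishes. So the terms $z_jz_k$ are absent:
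\begin{equation}\label{eq:triang}
Q=\mu+\sum_{j,k}\beta_{jk}z_j\partial_k+\sum_{j,k}\gamma_{jk}\partial_j\partial_k\qquad\text{on }\C[z].
\end{equation}
For each $m$, the symmetric operator $Q$ thus preserves the polynomials of degree at most $m$. Diagonalizing it on the successive orthogonal complements gives an orthonormal basis of $\C[z]$, which is a Hilbert basis of $\cB_A$ by density.

By \eqref{eq:triang}, $Q$ also preserves the linear forms. Take a basis $\ell_1,\ldots,\ell_n$ of them with $Q\ell_j=(\mu+\omega_j)\ell_j$ and $\omega_j\in\R$. Then $Q\ell^\alpha=(\mu+\alpha\cdot\omega)\ell^\alpha$ up to terms of lower degree. The eigenvalues of $Q$, with multiplicity, are therefore the numbers $\mu+\alpha\cdot\omega$. They tend to $+\infty$, so every $\omega_j$ is positive. Hence $\mu$ is the first eigenvalue, and it is simple.
\end{preuve}

\begin{rem}
For $n=1$ and $q=|z|^2+t\re z^2$ with $|t|<1$, one finds $A=az^2/2$, where $a$ is the root of $ta^2+2a+t$ in $(-1,1)$. With $\omega=\sqrt{1-t^2}$, formula \eqref{eq:triang} reads $Q=\frac{1+\omega}{2}+\omega z\partial+\frac t2\partial^2$.
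\end{rem}

\section{Peak sections}\label{sec:peak}

\subsection{Rescaling at a well}

Let $\eps=N^{-1/2}$. Fix a well $P$, take $A$ from Proposition \ref{prop:model} for $q=q_P$, and replace the frame $s$ of \eqref{eq:chart} by $e^As$. We now have $\phi=\Phi_A+O(|x|^3)$. Choose $r,c>0$, the same for all wells, so small that the balls $U_P=\{|x|<r\}$ are disjoint and relatively compact in their charts, and
\begin{equation}\label{eq:coercive}
\phi\ge c|x|^2\ \text{ and }\ h\ge c|x|^2\ \text{ on }U_P,\qquad h\ge cr^2\ \text{ outside }\bigcup_{P\in Z}U_P.
\end{equation}

On $U_P$, write a section of $L^{\otimes N}$ as $u=\eps^{-n}\widetilde u(x/\eps)\,s^{\otimes N}$. The function $\widetilde u$ is defined on $\Omega_N=\{|z|<r/\eps\}$, and it is holomorphic if $u$ is. With
\[
\psi_\eps(z)=\eps^{-2}\phi(\eps z)-\log v(\eps z),\qquad h_\eps(z)=\eps^{-2}h(\eps z),
\]
a change of variables gives
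\begin{equation}\label{eq:norms}
\int_{U_P}|u|^2=\int_{\Omega_N}|\widetilde u|^2e^{-\psi_\eps},\qquad
N\int_{U_P}h|u|^2=\int_{\Omega_N}h_\eps|\widetilde u|^2e^{-\psi_\eps}.
\end{equation}
As $\eps\to0$, one has $\psi_\eps\to\Phi_A$ and $h_\eps\to q$ locally uniformly.

A function $a$ on $\Omega_N$, possibly depending on $N$, will be called \emph{temperate} if $|a|\le C(1+|z|)^m$ with $C$ and $m$ independent of $N$. By \eqref{eq:coercive}, such a function satisfies
\begin{equation}\label{eq:tail}
\int_{\Omega_N\cap\{|z|\ge R\}}|a|^2e^{-\psi_\eps}\le C'e^{-cR^2/2}\qquad\text{for all $N$ and all }R\ge0.
\end{equation}
Taylor's formula provides polynomials $h_k$ and $\psi_{jk}$ in $(z,\overline z)$ such that
\begin{equation}\label{eq:taylor}
h_\eps\sim q+\sum_{k\ge1}\eps^kh_k,\qquad
\partial_j\psi_\eps\sim\overline z_j-\partial_jA+\sum_{k\ge1}\eps^k\psi_{jk},
\end{equation}
in the sense that the remainders after order $K$ are $\eps^{K+1}$ times temperate functions. Under the involution $(z,\eps)\mapsto(-z,-\eps)$, the first series is invariant and the second changes sign. A formal series in $\eps$ of linear maps between spaces of polynomials will be called \emph{even} if it commutes with this involution. Sums and products of even series are even.

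\subsection{The Szeg\H{o} projector}

Besides its definition, all we use about $S_N$ is the Kodaira--H\"ormander estimate. It expresses the spectral gap of $\overline\partial^*\overline\partial$ given by the Bochner--Kodaira--Nakano identity.

\begin{prop}[see \cite{MM}, Theorem 1.5.5]\label{prop:dbar}
There is $C>0$ such that, for all large $N$, every smooth section $u$ of $L^{\otimes N}$ satisfies $\|u-S_Nu\|\le CN^{-1/2}\|\overline\partial u\|$.
\end{prop}

Fix a real $\chi\in C_c^\infty(U_P)$ equal to $1$ for $|x|\le r/2$. For temperate $a$, set
\[
\sigma_Na=\eps^{-n}\chi(x)\,a(x/\eps)\,s^{\otimes N},\qquad J_Na=S_N\sigma_Na\in H_N.
\]
Both have norm $O(1)$, by \eqref{eq:tail} with $R=0$. If $p\in\C[z]$, then $\overline\partial\sigma_Np$ is obtained on replacing $\chi$ by $\overline\partial\chi$, so it vanishes for $|z|<r/2\eps$. Proposition \ref{prop:dbar} and \eqref{eq:tail} give
\begin{equation}\label{eq:peak}
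J_Np=\sigma_Np+O(N^{-\infty})\qquad\text{for }p\in\C[z].
\end{equation}
Here and below, estimates on sections are in $L^2$ norm. For sections or numbers, $\sim$ means that the remainder after order $K$ is $O(\eps^{K+1})$ for every $K$.

\begin{prop}\label{prop:proj}
There is an even series $\sum\eps^k\Pi_k$ of linear maps from $\C[z,\overline z]$ to $\C[z]$, with $\Pi_0=\Pi$, such that for every $a\in\C[z,\overline z]$,
\[
J_Na\sim\sum_{k\ge0}\eps^kJ_N\Pi_ka.
\]
\end{prop}

\begin{preuve}
We repeat the proof of Lemma \ref{lem:flat} with the true weight. Let $\chi_\eps(z)=\chi(\eps z)$. For $u\in H_N$, the function $\overline{\widetilde u}$ is annihilated by $\partial_j$, so
\[
\big\langle u,J_N(a\,\partial_j\psi_\eps-\partial_ja)\big\rangle
=-\int\overline{\widetilde u}\,\chi_\eps\,\partial_j\big(ae^{-\psi_\eps}\big)
=\int\overline{\widetilde u}\,(\partial_j\chi_\eps)\,a\,e^{-\psi_\eps}.
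\]
By the Cauchy--Schwarz inequality, \eqref{eq:norms} and \eqref{eq:tail}, this is $O(N^{-\infty})\|u\|$, uniformly in $u$. Hence $J_N(a\,\partial_j\psi_\eps-\partial_ja)=O(N^{-\infty})$. Inserting \eqref{eq:taylor}, we obtain the rule
\begin{equation}\label{eq:rule}
J_N(\overline z_ja)\sim J_N(D_ja)-\sum_{k\ge1}\eps^kJ_N(\psi_{jk}a).
\end{equation}
Start from a monomial $\overline z^\alpha z^\beta$ and apply \eqref{eq:rule} $|\alpha|$ times, each time to the term of order $\eps^0$, removing the factors $\overline z_j$ in a fixed order. That term becomes $D^\alpha z^\beta=\Pi(\overline z^\alpha z^\beta)$. By linearity, we get endomorphisms $R_k$ of $\C[z,\overline z]$, independent of $N$, such that
\[
J_Na\sim J_N\Pi a+\sum_{k\ge1}\eps^kJ_NR_ka.
\]
The series $R=\sum_{k\ge1}\eps^kR_k$ is even, because $\overline z_j$, $D_j$ and $\eps^k\psi_{jk}$ all change sign under the involution. Now apply the same formula to the polynomials $R_ka$, and repeat. Each round gains a factor $\eps$, so any given order is reached after finitely many substitutions. This proves the claim, with $\sum\eps^k\Pi_k=\Pi(1+R+R^2+\cdots)$.
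\end{preuve}

\subsection{Toeplitz operators}

We now gather the wells. Let $\cB$ be the orthogonal sum, over $P\in Z$, of the corresponding spaces $\cB_A$. From here on $Q$ denotes the direct sum of the model operators, so that its eigenvalues are the $b_k$. By Proposition \ref{prop:model}, the subspace $\cP=\bigoplus_{P\in Z}\C[z]$ is the algebraic sum of the eigenspaces of $Q$. We extend $\sigma_N$ and $J_N$ to $\cP$ by linearity, and we write $\cT_N=NT_N(h)$.

\begin{prop}\label{prop:action}
There is an even series $\sum\eps^kQ_k$ of endomorphisms of $\cP$ preserving each summand, and there are Hermitian forms $g_k$ on $\cP$, such that for all $p,p'\in\cP$,
\[
\cT_NJ_Np\sim\sum_{k\ge0}\eps^kJ_NQ_kp,\qquad
\langle J_Np,J_Np'\rangle\sim\sum_{k\ge0}\eps^kg_k(p,p').
\]
Moreover $Q_0=Q$, and $g_0$ is the scalar product of $\cB$.
\end{prop}

\begin{preuve}
By \eqref{eq:peak}, and since the $U_P$ are disjoint, it suffices to treat one well. Again by \eqref{eq:peak},
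\[
\cT_NJ_Np=S_N(Nh\,\sigma_Np)+O(N^{-\infty})=J_N(h_\eps p)+O(N^{-\infty}).
\]
The first expansion follows from \eqref{eq:taylor} and Proposition \ref{prop:proj}, with $Q_kp=\sum_{i+j=k}\Pi_i(h_jp)$ and $h_0=q$.

Up to $O(N^{-\infty})$, the scalar product $\langle J_Np,J_Np'\rangle$ equals
\[
\int\chi(\eps z)^2\,\overline p\,p'\,v(\eps z)\,e^{-\eps^{-2}\phi(\eps z)}\,\dd z.
\]
Here $\eps^{-2}\phi(\eps z)=\int_0^1(1-t)\phi''(t\eps z)(z,z)\,\dd t$. Thus the integrand is smooth in $\eps\in[0,1]$, and each of its $\eps$-derivatives is bounded by a fixed polynomial times $e^{-c|z|^2}$. The integral is then a smooth function of $\eps\in[0,1]$, and its Taylor series at $0$ is the second expansion.
\end{preuve}

\section{The low-lying eigenvalues}\label{sec:eigen}

Fix an eigenvalue $b$ of $Q$. Let $E\subset\cP$ be its eigenspace, which has finite dimension. Let $Z_b$ be the set of wells whose model operator has $b$ as an eigenvalue, and let $\cP_b\supset E$ be the sum of the corresponding summands of $\cP$.

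\subsection{Approximate eigenvectors}

\begin{prop}\label{prop:quasi}
There are even series of linear maps $W_k:E\to\cP_b$ and $\Lambda_k:E\to E$, where $W_0$ is the inclusion and $\Lambda_0=b$, with the following property. For every $K$, if $W(\eps)=\sum_{k\le K}\eps^kW_k$ and $\Lambda(\eps)=\sum_{k\le K}\eps^k\Lambda_k$, then the map $V_N=J_NW(\eps)$ from $E$ to $H_N$ satisfies
\begin{equation}\label{eq:quasi}
\cT_NV_N=V_N\Lambda(\eps)+O(\eps^{K+1}).
\end{equation}
\end{prop}

\begin{preuve}
By Proposition \ref{prop:action}, it is enough to have $\sum_{j\le k}Q_jW_{k-j}=\sum_{j\le k}W_{k-j}\Lambda_j$ for all $k$. This holds for $k=0$, and for $k\ge1$ it reads
\[
(Q-b)W_k-\Lambda_k=\sum_{j=1}^{k-1}W_{k-j}\Lambda_j-\sum_{j=1}^kQ_jW_{k-j}.
\]
Since $\cP_b$ is spanned by eigenvectors of $Q$, one has $\cP_b=E\oplus(\cP_b\cap E^\perp)$, and $Q-b$ is a bijection of the second summand. The two components of the right-hand side therefore determine, by induction, $\Lambda_k$ and a map $W_k$ with values in $\cP_b\cap E^\perp$. The operator $Q$ and this decomposition commute with $z\mapsto-z$. So the same induction shows that $W_k$ and $\Lambda_k$, like $Q_k$, commute with $z\mapsto -z$ for even $k$ and anticommute with it for odd $k$.
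\end{preuve}

\subsection{Counting and spectral gap}

\begin{prop}\label{prop:count}
For every $k$, one has $N\lambda_k(N)\to b_k$.
\end{prop}

\begin{preuve}
By Proposition \ref{prop:action}, $\|J_Np\|^2\to1$ and $\langle J_Np,\cT_NJ_Np\rangle\to\langle p,Qp\rangle$, uniformly for unit vectors $p$ in the span of the first $k$ eigenvectors of $Q$. Hence $\dim H_N\ge k$ for large $N$, and the min-max principle gives $\limsup N\lambda_k(N)\le b_k$.

Conversely, suppose that $N\lambda_k(N)\to\beta$ along a subsequence. Let $u_{1,N},\ldots,u_{k,N}$ be orthonormal eigenvectors for the first $k$ eigenvalues. At each well, the holomorphic functions $\widetilde u_{i,N}$ are bounded in $L^2$ of any fixed ball, by \eqref{eq:norms}. By the mean value inequality and Montel's theorem, we may assume that they converge locally uniformly to entire functions. Let $f_i$ be the resulting family of limits, one for each well. The integrals over $\C^n$ below are summed over the wells.

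For a unit vector $t\in\C^k$, put $u_N=\sum t_iu_{i,N}$ and $f=\sum t_if_i$. Then $\|u_N\|=1$ and $N\int h|u_N|^2\le\beta+o(1)$. Fix $R>0$. For large $N$, \eqref{eq:coercive} gives $Nh\ge cR^2$ outside the balls $\{|x|<R\eps\}$, so the mass of $u_N$ there is at most $\beta/(cR^2)+o(1)$. Passing to the limit inside these balls, we find
\[
1-\frac{\beta}{cR^2}\le\int_{|z|<R}|f|^2e^{-\Phi_A}\le1,\qquad
\int_{|z|<R}q|f|^2e^{-\Phi_A}\le\beta.
\]
Letting $R\to+\infty$ gives $\|f\|_{\cB}=1$ and $\int q|f|^2e^{-\Phi_A}\le\beta$. As $t$ is arbitrary, the $f_i$ span a $k$-dimensional subspace of the form domain of $Q$, on which the Rayleigh quotient is at most $\beta$. By the min-max principle, $b_k\le\beta$.
\end{preuve}

Let $F_N\subset H_N$ be the sum of the eigenspaces for the $\lambda_k(N)$ with $b_k=b$. By Proposition \ref{prop:count}, there is $\eta>0$ such that, for large $N$,
\begin{equation}\label{eq:gap}
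\dim F_N=\dim E,\qquad\|(\cT_N-b)u\|\ge\eta\|u\|\quad\text{for }u\in H_N\cap F_N^\perp.
\end{equation}

\subsection{Concentration and expansions}

The following theorem of Rellich is only needed when $\dim E>1$.

\begin{prop}[see \cite{Kato}, Chapter II, Theorem 6.1]\label{prop:rellich}
If a Hermitian $d\times d$ matrix depends analytically on a real parameter near $0$, then its eigenvalues, with multiplicity, are given near $0$ by $d$ real-analytic functions.
\end{prop}

Two distinct analytic functions do not cross for small positive values of the parameter, so these $d$ functions can be labelled in non-decreasing order there.

\begin{prop}\label{prop:cluster}
Every sequence of unit vectors $u_N\in F_N$ concentrates on $Z_b$. If $b_k=b$, then $N\lambda_k(N)$ has an asymptotic expansion in powers of $\eps$, with real coefficients and constant term $b$. If $\dim E=1$, only even powers occur.
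\end{prop}

\begin{preuve}
Fix $K$, and split the map $V_N$ of Proposition \ref{prop:quasi} as $V_N'+V_N''$, with values in $F_N$ and $F_N^\perp$ respectively. Projecting \eqref{eq:quasi} on $F_N^\perp$ and using \eqref{eq:gap}, we get
\[
\eta\|V_N''\|\le\|V_N''\|\,\|\Lambda(\eps)-b\|+O(\eps^{K+1}).
\]
Since $\Lambda(\eps)-b=O(\eps)$, it follows that $V_N''=O(\eps^{K+1})$. By \eqref{eq:quasi} and Proposition \ref{prop:action},
\begin{equation}\label{eq:reduced}
\cT_NV_N'=V_N'\Lambda(\eps)+O(\eps^{K+1}),\qquad
(V_N')^*V_N'=G(\eps)+O(\eps^{K+1}),
\end{equation}
where $G$ is a polynomial with Hermitian coefficients and $G(0)=1$. As $\dim F_N=\dim E$, the map $V_N':E\to F_N$ is bijective for large $N$, with uniformly bounded inverse.

A unit vector $u_N\in F_N$ is therefore $V_N'p_N$, with $p_N$ bounded in $E$. By \eqref{eq:peak},
\[
u_N=\sigma_NW(\eps)p_N+O(\eps^{K+1}).
\]
The polynomials $W(\eps)p_N$ stay bounded in a fixed finite-dimensional subspace of $\cP_b$. For $\delta<\frac12$, apply \eqref{eq:tail} with $R$ a small constant times $N^{1/2-\delta}$. It shows that $\sigma_NW(\eps)p_N$ is $O(N^{-\infty})$ on $\{\dist(\cdot,Z_b)>N^{-\delta}\}$. So $u_N$ is $O(\eps^{K+1})$ on this set. Since $K$ is arbitrary, $u_N$ concentrates on $Z_b$.

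Next, by \eqref{eq:reduced}, the unitary map $V_N'\big((V_N')^*V_N'\big)^{-1/2}$ identifies the restriction of $\cT_N$ to $F_N$ with a Hermitian operator on $E$ of the form
\[
G(\eps)^{1/2}\Lambda(\eps)G(\eps)^{-1/2}+O(\eps^{K+1}).
\]
We may replace the first term by its Hermitian part, which is analytic in $\eps$ near $0$. By the min-max principle, the remainder moves each ordered eigenvalue by $O(\eps^{K+1})$. By Proposition \ref{prop:rellich}, each $N\lambda_k(N)$ with $b_k=b$ is then a real polynomial in $\eps$ of degree at most $K$, with constant term $b$, up to $O(\eps^{K+1})$. The coefficients of such an expansion are unique, so they do not depend on $K$.

Finally, if $\dim E=1$, the same formula gives $N\lambda_k(N)=\Lambda(\eps)+O(\eps^{K+1})$. The map $z\mapsto-z$ acts on $E$ as $\pm1$ and anticommutes with $\Lambda_j$ for odd $j$, so these $\Lambda_j$ vanish.
\end{preuve}

\subsection{End of the proof}

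Proposition \ref{prop:cluster} with $b=b_k$ gives \eqref{eq:main}. In the notation of Theorem \ref{thm:B}, one has $N\lambda_{m+1}(N)\to b_{m+1}>C$. For large $N$, only the first $m$ eigenvalues can thus lie in $[0,CN^{-1}]$. Together with the case $K=1$ of \eqref{eq:main}, this proves Theorem \ref{thm:B}.

For Theorem \ref{thm:A}, take $b=b_1=\min_Z\mu$. Then $Z_b$ is the set of wells where $\mu$ is smallest. Ground states belong to $F_N$, so they concentrate on this set. If $Z_b=\{P_0\}$, then $\dim E=1$ by Proposition \ref{prop:model}. The expansion of $N\lambda_1(N)$ therefore contains only powers of $\eps^2=N^{-1}$, and stopping it at order $2K+1$ in $\eps$ gives the stated remainder. Moreover $b_2>b_1$. With $C=(b_2-b_1)/2$, Proposition \ref{prop:count} yields
\[
\lambda_1(N)<N^{-1}(\mu(P_0)+C)<\lambda_2(N)
\]
for large $N$, which is the last assertion of Theorem \ref{thm:A}.\hfill$\square$

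\end{document}
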